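\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\title{Pandora's Box Over Time:\\ Beating Three via Weighted Interval Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Pandora's Box Over Time problem, inspections take time, costs and reward distributions depend on when an inspection starts, and revealed rewards may decay. Amanatidis et al.\ gave an efficient $21.3$-approximation to the optimal adaptive strategy. We give a $(2.95+\eps)$-approximation. A known threshold argument reduces the problem, at an additive loss of $1$ in the ratio, to weighted job interval selection, for which the best known ratio has been $2$ for twenty-five years. Our main technical result is a randomized $(1.95+\eps)$-approximation for that scheduling problem with arbitrary weights. We also prove that the additive loss is exact for strategies that accept or reject each reward on the spot. Consequently, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, efficient strategies of this kind cannot reach the ratio $2$. Finally, we rule out a PTAS even when all processing times are zero, answering a question of Amanatidis et al.
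\end{abstract}

\section{Introduction}

In Weitzman's Pandora's Box problem \cite{Weitzman}, a decision maker pays to reveal independent random rewards and eventually keeps one of them. An index rule is optimal, provided that nothing depends on the clock. Amanatidis, Berger, Ezra, Feldman, Fusco, Reiffenh\"auser, and Tsikiridis \cite{ABE} dropped this assumption in their \emph{Pandora's Box Over Time} problem, which has processing times, time-dependent costs and distributions, and decaying rewards. Their main theorem is a $21.3$-approximation. The constant is a product of three losses: $2$ for an adaptivity gap, $2$ for a prophet inequality, and $5.32$ for a submodular maximization step. They ask whether it can be improved, and whether a PTAS can be excluded.

Recently, Qin, Zhang, Zhang, and Zhu \cite{Qin} obtained the ratio $2$ for the special case in which boxes have deadlines and no processing times. They do not treat the general model, but their argument extends to it readily. It turns an $\alpha$-approximation for \emph{weighted job interval selection} into a $(1+\alpha+\eps)$-approximate strategy. To our knowledge, the best ratio for that problem is still the $\alpha=2$ of \cite{BGNS,BBFNS,BD}. We therefore regard $3$, rather than $21.3$, as the bound to beat.

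\smallskip
\noindent\textbf{Our Contribution.} Our main result holds in the full model of \cite{ABE}.
\begin{itemize}
\item We compute a $(2.95+\eps)$-approximate strategy for Pandora's Box Over Time in randomized polynomial time (Theorem~\ref{thm:main}). It consists of a fixed schedule and a single threshold.
\item To this end, we give a $(1.95+\eps)$-approximation for weighted job interval selection (Theorem~\ref{thm:jisp}). Listing all start times yields the same ratio, in pseudopolynomial time, for weighted non-preemptive throughput maximization on one machine.
\end{itemize}
Our strategy is \emph{committed}: it never relies on an earlier reward. The same is true of the strategies in \cite{ABE,Qin}. With unlimited computation, committed strategies achieve the ratio $2$, and it is natural to hope to do so efficiently. We show that this is impossible, and we settle the PTAS question. Both impossibility statements assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
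\begin{itemize}
\item The best ratio of efficient committed strategies is exactly $1+\alpha^*$, where $\alpha^*$ is the approximability threshold of the underlying scheduling problem, and $2<1+\alpha^*\le 2.95$ (Theorem~\ref{thm:committed}).
\item Pandora's Box Over Time has no PTAS, even with zero processing times and zero costs (Theorem~\ref{thm:apx}).
\end{itemize}
We do not determine the best ratio of unrestricted efficient strategies. In particular, we leave open whether they can achieve $2$.

\smallskip
\noindent\textbf{Technical Challenges and Techniques.} The natural linear program for interval selection has integrality gap $2$, because all placements of a short job can hide under one long interval. Without weights, Chuzhoy, Ostrovsky, and Rabani \cite{COR} avoid the gap by cutting time into blocks that each hold a constant number of jobs and solving a configuration LP. With arbitrary weights no single partition serves, since a heavy interval may span many blocks of light ones.

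We use one partition for each scale of weights, and we measure length by the LP's own distribution of weight over time. This gives a tree of cells, which we round from the top down. Configurations let each interval retain a $1/1.95$ fraction of its LP value, unless heavier intervals cover its cell with LP mass close to $1$. Such a cell is blocked about half of the time, which is too often.

An interval in such a cell borrows the unused probability of a \emph{partner}, a placement of the same job that lies half a unit of LP mass away. Clique constraints of the kind studied by Sousa and Wolsey \cite{SW} ensure that the intervals covering both have mass at most $1/2$. Independent noise in the rounding then makes it likely enough that the partner is blocked while the interval itself is not. The idea of giving a second chance only to disadvantaged elements, and analyzing it through pairwise correlations, comes from Papadimitriou, Pollner, Saberi, and Wajc \cite{PPSW}. Our rounding of a single scale is a variant of fair contention resolution \cite{FV}.

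\smallskip
\noindent\textbf{Further Related Work.} Pandora's problem with deadlines was introduced in \cite{BEFF}, and general inspection constraints in \cite{Singla}. The threshold argument of \cite{Qin} descends from Samuel-Cahn \cite{SC} and has been extended to randomly disappearing boxes \cite{NK}. Unweighted interval selection is APX-hard \cite{Spieksma} and has a $1.582$-approximation \cite{COR}, which extends to bounded weights \cite{BNO}. For unweighted jobs with time windows there has been rapid progress \cite{ILM,AGTW,TX,CKK}; see \cite{TX} for an account of the weighted case.

\section{Model and Preliminaries}\label{sec:prelims}

We use the model of \cite{ABE}. There are $n$ boxes and a horizon $H\ge n+\sum_i p_i$, where the integer $p_i\ge0$ is the processing time of box $i$. Each box can be inspected at most once. An inspection of box $i$ that starts in round $t\in[H]$ costs $\bar c_i(t)\ge0$, occupies rounds $t,\dots,t+p_i$, and reveals a reward $V_{it}\ge0$. All the $V_{it}$ are independent, and inspections cannot overlap. A strategy adaptively inspects, idles, or halts. If it halts in round $T$, having completed inspections of the boxes $i\in S$ started in rounds $t_i$, its utility is
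\[
\max_{i\in S}\bar v_i\big(V_{it_i},\,T-t_i-p_i\big)-\sum_{i\in S}\bar c_i(t_i),
\]
where an empty maximum is $0$. The discounting functions satisfy $0\le\bar v_i(V,d)\le\bar v_i(V,0)=V$. We write $\OPT$ for the optimal expected utility. A strategy is an \emph{$r$-approximation} if its expected utility is at least $\OPT/r$.

A \emph{committed} strategy is credited only with the reward of the last box it inspects. It is still compared with the unrestricted $\OPT$. A strategy is \emph{efficient} if its actions are computed in randomized polynomial time. We assume that the distributions are given explicitly, although our algorithm only needs to evaluate $\EX[(V_{it}-\tau)^+]$, where $y^+=\max\{y,0\}$.

\subsection{Interval Selection Problems}

An instance of \emph{weighted job interval selection} is a finite set $E$ of nonempty intervals $[a,b)$, partitioned into \emph{jobs}, with weights $w_e$. The same interval may occur in several jobs. A \emph{schedule} is a set of pairwise disjoint intervals with at most one from each job. The goal is a schedule $M$ of maximum weight $w(M)$. Intervals of nonpositive weight are always discarded.

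\emph{Weighted Block Matching} is the special case in which job $i\in[n]$ consists of the intervals $[t,t+p_i+1)$ for $t\in[H]$, with $nH$ given weights $w_{it}$. It is the linear version of the Submodular Block Matching problem of \cite{ABE}. We identify its intervals with pairs $(i,t)$. In every run of a strategy, the inspected pairs form a schedule.

\section{A $(2.95+\eps)$-Approximation for Pandora's Box Over Time}\label{sec:main}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is an efficient committed strategy that is a $(2.95+\eps)$-approximation for Pandora's Box Over Time.
\end{theorem}

This section reduces the problem to Weighted Block Matching (Lemma~\ref{lem:reduction}). Theorem~\ref{thm:main} then follows from the next result, which we prove in Section~\ref{sec:jisp}.

\begin{theorem}\label{thm:jisp}
For every fixed $\eps>0$, weighted job interval selection has a randomized polynomial-time algorithm whose expected weight is at least $1/(1.95+\eps)$ times the optimum.
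\end{theorem}

\subsection{Reduction to Weighted Block Matching}

For $\tau\ge0$, let
\[
g_{it}(\tau)=\EX[(V_{it}-\tau)^+]-\bar c_i(t),
\]
and let $W(\tau)$ be the maximum weight of a schedule under the weights $g_{it}(\tau)$. The next two lemmata are those of Qin et al.\ \cite{Qin}, transferred to the present model.

\begin{lemma}\label{lem:upper}
For every $\tau\ge0$, we have $\OPT\le\tau+W(\tau)$.
\end{lemma}
\begin{proof}
Let $I_{it}$ indicate that a given strategy starts inspecting box $i$ in round $t$. Its utility is at most $\tau+\sum_{i,t}I_{it}\big((V_{it}-\tau)^+-\bar c_i(t)\big)$. Since $I_{it}$ is independent of $V_{it}$, the expectation of this bound is $\tau+\EX[\sum_{i,t}I_{it}\,g_{it}(\tau)]\le\tau+W(\tau)$.
\end{proof}

For a schedule $M$, let $\pi(M,\tau)$ be the committed strategy that performs the inspections of $M$ and halts as soon as one reveals a reward above $\tau$.

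\begin{lemma}\label{lem:lower}
If $g_e(\tau)\ge0$ for all $e\in M$ and $\sum_{e\in M}g_e(\tau)\ge\tau$, then $\pi(M,\tau)$ has expected utility at least $\tau$.
\end{lemma}
\begin{proof}
Let $P_e$ be the probability of reaching $e$, and let $P\le P_e$ be the probability that no reward in $M$ exceeds $\tau$. The expected utility is at least
\[
\sum_{e\in M}P_e\big(g_e(\tau)+\tau\Pr[V_e>\tau]\big)\ge P\tau+\tau(1-P)=\tau.\qedhere
\]
\end{proof}

At the solution of $\tau=W(\tau)$, the two lemmata show that a committed $2$-approximation always exists.

\subsection{Our Single-Threshold Strategy}

\begin{lemma}\label{lem:reduction}
Suppose that Weighted Block Matching has a randomized polynomial-time $\alpha$-approximation. Then, for every fixed $\eps>0$, there is an efficient committed $(1+\alpha+\eps)$-approximation for Pandora's Box Over Time.
\end{lemma}
\begin{proof}
Let $g^*=\max_{i,t}g_{it}(0)$. If $g^*\le0$, then halting at once is optimal by Lemma~\ref{lem:upper}. Otherwise $\OPT\ge g^*>0$ and $W(\tau)\le ng^*$ for all $\tau\ge0$.

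Assume first that the algorithm always achieves the ratio $\alpha$. Fix $\delta>0$ and start from $\tau^-=0$, $\tau^+=ng^*$, and $M=\emptyset$. Repeat the following $\lceil\log_2(n/\delta)\rceil$ times. Run the algorithm on the weights $g_{it}(\tau)$ with $\tau=(\tau^-+\tau^+)/2$. If its output has weight at least $\tau$, store it as $M$ and set $\tau^-=\tau$. Otherwise set $\tau^+=\tau$.

Throughout, $(M,\tau^-)$ satisfies the hypothesis of Lemma~\ref{lem:lower}, and $W(\tau^+)\le\alpha\tau^+$. At the end, Lemma~\ref{lem:upper} gives
\[
\OPT\le(1+\alpha)\tau^+\le(1+\alpha)(\tau^-+\delta\,\OPT).
\]
Hence $\pi(M,\tau^-)$ earns at least $(\frac1{1+\alpha}-\delta)\OPT$.

If the ratio holds only in expectation, replace each call by the best of polynomially many runs. No run exceeds the optimum, so by Markov's inequality all calls achieve the ratio $\alpha+\delta$ with probability at least $1-\delta$. In the remaining case the expected utility is still nonnegative. Taking $\delta$ small enough proves the lemma.
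\end{proof}

When all processing times are zero, Weighted Block Matching is bipartite matching. Thus the $(4+\eps)$-approximations of \cite{ABE} for instant inspection and for time slots become $(2+\eps)$-approximations.

\section{Approximating Weighted Interval Selection via Nested Cells}\label{sec:jisp}

Fix $\eps\le10^{-3}$ with $1/\eps$ an integer, and let $K=\eps^{-2/\eps}$. We prove the ratio $1.95+O(\eps)$, which gives Theorem~\ref{thm:jisp}. The exponent of the running time is $O(K)$. For $F\subseteq E$ we write $x(F)=\sum_{e\in F}x_e$ and call it the \emph{mass} of $F$.

\subsection{Levels and the Linear Program}

We begin with a standard shifting step. Scale the weights so that the largest is $1$. For $r\in\{0,\dots,1/\eps-1\}$ and integers $\ell\ge0$, put $L_\ell=\eps^{2r+1}K^{1-\ell}$. An interval $e$ has \emph{level} $\ell$ if
\begin{equation}\label{eq:level}
L_{\ell+1}/\eps<w_e\le\eps L_\ell .
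\end{equation}
Smaller levels are thus heavier. The weights without a level lie in $\bigcup_{\ell\ge0}(\eps^{2r+2}K^{-\ell},\eps^{2r}K^{-\ell}]$, and these sets are disjoint for different $r$. We try every $r$ and delete the intervals without a level. For some $r$, this loses at most an $\eps$ fraction of the optimum.

Next we split every job into one job per level, which does not decrease the optimum. Given a schedule of the split instance, we keep only the heaviest interval $e$ of each original job. If $e$ has level $\ell$, the others weigh at most $\sum_{k>\ell}\eps L_k\le2\eps L_{\ell+1}\le\eps w_e$ in total. So, at a loss of a factor $1+O(\eps)$, we may assume that \emph{all intervals of a job have the same level}.

A \emph{window} is an interval $B=[a,b)$ whose endpoints are endpoints of input intervals. Let $E_\ell(B)$ be the set of level-$\ell$ intervals contained in $B$. Let $U_\ell(B)$ be the set of intervals of level less than $\ell$ that contain $B$. Besides the variables $x_e\ge0$, we have a variable $y^{\ell,B}_C\ge0$ for each level $\ell$, window $B$, and schedule $C\subseteq E_\ell(B)$ with $|C|\le K$. We maximize $\sum_ew_ex_e$ subject to
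\begin{align}
x(\{e:t\in e\})&\le1 &&\text{for all points }t,\label{lp:load}\\
x(J\cap E_\ell(B))+x(U_\ell(B))&\le1 &&\text{for all $\ell$, $B$, and jobs $J$ of level $\ell$},\label{lp:clique}\\
\textstyle\sum_{C\ni e}y^{\ell,B}_C&=x_e &&\text{for all $\ell$, $B$, and }e\in E_\ell(B),\label{lp:marg}\\
\textstyle\sum_{C}y^{\ell,B}_C+x(U_\ell(B))&\le1+x(E_\ell(B))/K &&\text{for all $\ell$, $B$}.\label{lp:conf}
\end{align}
The program has polynomial size. To see that it is a relaxation, consider a schedule. It contains at most one interval of $U_\ell(B)$, and if it contains one, then it contains none of $E_\ell(B)$. Otherwise, its $h$ intervals in $E_\ell(B)$ split into $\lceil h/K\rceil\le1+h/K$ schedules of size at most $K$.

Fix an optimal solution, let $\LP$ be its value, and delete the intervals with $x_e=0$. By \eqref{lp:clique}, every job has mass at most $1$.

\subsection{The Tree of Cells}

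Let $\mu$ be the measure on the line obtained by spreading an amount $w_ex_e$ uniformly over each $e$. Its total is $\LP$. Let $\varphi(t)=\mu((-\infty,t])$, and draw $\sigma$ uniformly from $[0,L_0)$. The \emph{cells of level $\ell$} are the nonempty sets
\[
\varphi^{-1}\big([\sigma+hL_\ell,\ \sigma+(h+1)L_\ell)\big),\qquad h\in\mathbb Z .
\]
They are intervals that partition the line. Since $L_\ell/L_{\ell+1}=K$ is an integer, each partition refines the previous one. Every level-$\ell$ cell $v$ satisfies
\begin{equation}\label{eq:cellweight}
\sum_{e\subseteq v}w_ex_e\le\mu(v)\le L_\ell .
\end{equation}

Delete every interval that is not contained in a cell of its own level. A level-$\ell$ interval $e$ is deleted with probability at most $\mu(e)/L_\ell$. By \eqref{eq:level} and \eqref{lp:load}, the expected LP value lost is at most
\begin{equation}\label{eq:cutloss}
\eps\sum_ex_e\,\mu(e)=\eps\int x(\{e:t\in e\})\,d\mu(t)\le\eps\,\LP .
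\end{equation}
From now on $\sigma$ is fixed, and ``interval'' means a remaining interval. For a level-$\ell$ cell $v$, let $E_v$ be the set of level-$\ell$ intervals inside it. For $k\le\ell$, let $v^k$ be the level-$k$ cell that contains $v$.

\begin{definition}
An interval of level $k$ \emph{covers} a cell $v$ of level $\ell>k$ if it contains $v^{k+1}$. The \emph{depth} $s_v$ of $v$ is the mass of the intervals that cover $v$. We put $z_v=1-s_v+\eps$.
\end{definition}

By \eqref{lp:load}, $s_v\le1$. A level-$k$ interval that covers $v$ belongs to $E_{v^k}$. The intervals that cover $v^k$ are exactly those of level less than $k$ that cover $v$.

\begin{lemma}\label{lem:config}
For every cell $v$, we can sample a schedule $C_v\subseteq E_v$ with $\Pr[e\in C_v]=x_e/z_v$ for all $e\in E_v$.
\end{lemma}
\begin{proof}
Let $v$ have level $\ell$, assume $E_v\ne\emptyset$, and let $B$ be the smallest window containing the intervals of $E_v$. Then $B\subseteq v$, so $E_\ell(B)$ coincides with $E_v$ on the support of $x$, and $x(U_\ell(B))\ge s_v$. By \eqref{eq:level} and \eqref{eq:cellweight}, $x(E_v)\le\eps K$. Thus \eqref{lp:conf} gives $\sum_Cy_C^{\ell,B}\le z_v$. Choose $C$ with probability $y^{\ell,B}_C/z_v$, and the empty schedule with the remaining probability. The marginals follow from \eqref{lp:marg}.
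\end{proof}

Order the intervals of each job by their left endpoints. In this order, assign them consecutive disjoint \emph{arcs} $A_e\subseteq[0,1)$ of length $x_e$. The \emph{antipode} $\bar\xi$ of $\xi\in[0,1)$ is the point of $[0,1)$ with $|\xi-\bar\xi|=1/2$. Write $\bar A_e=\{\bar\xi:\xi\in A_e\}$.

\begin{lemma}\label{lem:antipode}
Let $e\in E_v$ and $e'\in E_u$ belong to the same job, and suppose that $\bar A_e\cap A_{e'}\ne\emptyset$. Then the intervals that cover both $v$ and $u$ have mass at most $1/2$.
\end{lemma}
\begin{proof}
Let $\ell$ be the level of the job. Its intervals from $e$ to $e'$, inclusive, have mass at least $1/2$. Let $B$ be the smallest window containing them. Each of them lies in a single level-$\ell$ cell, which is $v$, $u$, or a cell between the two. An interval that covers both $v$ and $u$ therefore belongs to $U_\ell(B)$. Now apply \eqref{lp:clique}.
\end{proof}

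\subsection{Rounding a Single Level}

Let $\theta=0.72$. The next lemma lets us prescribe selection probabilities exactly, while keeping some independence between intervals.

\begin{lemma}\label{lem:race}
Fix a level. Suppose that each interval $e$ of this level is given a \emph{region} $R_e\subseteq[0,1)\times[0,\infty)$, a finite union of rectangles. Suppose that the regions of each job are disjoint, and that $R_e$ has area at most $\theta x_e/z_v$ when $e\in E_v$. Then we can sample a schedule $S$ of intervals of this level such that, for every $e$:
\begin{enumerate}
\item[(a)] $\Pr[e\in S]=\int_{R_e}\exp(-t)\,d\xi\,dt$;
\item[(b)] $\Pr[e\in S\text{ and }S\cap Q=\emptyset]\ge(1-\theta)\Pr[e\in S]$ for every set $Q\not\ni e$ of intervals of this level that have a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct, for each job, a unit-rate Poisson process on $[0,1)\times[0,\infty)$. The \emph{first} point of a set of points $(\xi,t)$ is the one with the smallest $t$.

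For a job $J$ and a cell $v$, let $R_{J,v}$ be the union of the regions $R_e$ with $e\in J\cap E_v$. For such an $e$, let $q_e$ be the probability that a unit-rate Poisson process on $R_{J,v}$ is nonempty and has its first point in $R_e$. Then $q_e$ is at most the area of $R_e$, so $q_ez_v/x_e\le\theta$.

Sample the schedules $C_v$ of Lemma~\ref{lem:config} independently. Then \emph{mark} each $e\in C_v$ independently with probability $q_ez_v/x_e$. For each pair $(J,v)$, at most one interval of $J\cap E_v$ is marked, and $e$ is marked with probability $q_e$. If $e$ is marked, sample a Poisson process on $R_{J,v}$ conditioned on having its first point in $R_e$. If none is marked, put no points in $R_{J,v}$. On the part of the strip outside the regions of $J$, sample an unconditioned Poisson process. All these samples use fresh randomness.

For a fixed job, the pieces are independent and each has the Poisson law. Together they form a unit-rate Poisson process on the strip, whose first point has density $\exp(-t)$. Put $e$ in $S$ if the first point of its job lies in $R_e$. This gives (a). Each job contributes at most one interval, and that interval is marked and hence belongs to its $C_v$. Since different cells are disjoint, $S$ is a schedule.

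For (b), condition on all the $C_v$. The intervals of $Q$ lie in one cell and intersect pairwise, so at most one of them, say $f$, is in a sampled schedule. If there is none, or if $f$ and $e$ belong to the same job, then $e\in S$ implies $S\cap Q=\emptyset$. Otherwise $f$ is unmarked with probability at least $1-\theta$, independently of the process of the job of $e$.
\end{proof}

Only the first point of each piece has to be sampled. Doing so with polynomially many bits of precision changes the distribution of $S$ by an exponentially small amount, which we ignore.

\subsection{The Algorithm}

Let $\alpha_0=1.95$ and $s^*=0.949$. For $s\in[0,1]$, define the nondecreasing functions
\[
\rho(s)=\frac1{\alpha_0-\min\{s,s^*\}},\qquad
\Lambda(s)=-\ln(1-\rho(s)),\qquad
\beta(s)=\frac{(s-s^*)^+}{1-s^*}.
\]
Write $\rho^*=\rho(s^*)=1/1.001$ and $\Lambda^*=\Lambda(s^*)=\ln1001$. We process the levels $\ell=0,1,\dots$ in turn, as follows.
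\begin{enumerate}
\item Call a level-$\ell$ cell \emph{free} if no interval selected so far covers it. If $v$ is free, give each $e\in E_v$ the \emph{basic region} $A_e\times[0,\Lambda(s_v)]$. Give all other level-$\ell$ intervals the empty region.
\item \emph{Boost} each free cell $v$ independently with probability $\beta(s_v)$. If $v$ is boosted, add to the region of each $e\in E_v$ all points of $\bar A_e\times[0,\Lambda^*]$ that lie in no basic region of its job.
\item Select level-$\ell$ intervals by applying Lemma~\ref{lem:race} to these regions.
\end{enumerate}
Let $S$ be the set of all selected intervals. We output $S$ after discarding every interval that intersects a member of $S$ of smaller level. Only the polynomially many cells with $E_v\neq\emptyset$ need to be handled.

The regions of each job are disjoint by construction. The area of $R_e$ is at most $\Lambda(s_v)x_e$ if $s_v\le s^*$, and at most $2\Lambda^*x_e$ otherwise. The next claim therefore shows that Lemma~\ref{lem:race} applies.

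\begin{claim}
We have $2\Lambda^*(1-s^*+\eps)\le\theta$, and $\Lambda(s)(1-s+\eps)\le\theta$ for all $s\in[0,s^*]$.
\end{claim}
\begin{proof}
The first quantity is at most $2\cdot6.91\cdot0.052<0.72$. For the second, put $y=0.95-s$, so that $\Lambda(s)=\ln(1+1/y)$. It suffices to show that
\[
\chi(y)=\frac{0.72}{y+0.051}-\ln\Big(1+\frac1y\Big)\ge0\qquad\text{for }y\in[0.001,0.95].
\]
The derivative $\chi'(y)$ has the sign of $0.28y^2-0.618y+0.002601$. This quadratic is positive at $0.001$ and negative at $0.95$, so it changes sign exactly once in between. Hence $\chi$ is minimized at an endpoint. Finally, $\chi(0.001)>13-7$ and $\chi(0.95)>0.71928-0.71913$.
\end{proof}

\subsection{Analysis}

Let $e\in E_v$ and $\xi\in A_e$. If $\bar\xi$ lies in the arc of an interval of the same job, and that interval belongs to $E_u$, put $\eta(\xi)=\rho(s_u)\ind[u\text{ is free}]$. Otherwise put $\eta(\xi)=0$. Condition on any outcome of the earlier levels in which $v$ is free. By Lemma~\ref{lem:race}(a), $e$ is then selected with probability
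\begin{equation}\label{eq:cond}
\rho(s_v)x_e+\beta(s_v)\int_{A_e}\big(\rho^*-\eta(\xi)\big)\,d\xi .
\end{equation}
Since $\rho(s_v)=\rho^*$ whenever $\beta(s_v)>0$, this probability lies between
\begin{equation}\label{eq:range}
\rho(s_v)\,x_e\qquad\text{and}\qquad\rho(s_v)\big(1+\beta(s_v)\big)x_e\le2x_e .
\end{equation}

\begin{lemma}\label{lem:marginal}
Every interval $e$ satisfies $\Pr[e\in S]\ge x_e/\alpha_0$.
\end{lemma}
\begin{proof}
Let $e\in E_v$ have level $\ell$. For $k\le\ell$, let $s_k$ be the depth of $v^k$, so that $s_0=0$ and $s_\ell=s_v$. For $k<\ell$, let $Q_k$ be the set of level-$k$ intervals that cover $v$. Its mass is $m_k=s_{k+1}-s_k$. Define
\[
b_k=\rho(s_k)\big(1+\beta(s_k)\big)m_k,\qquad G_k=\prod_{i<k}(1-b_i),\qquad P_k=\Pr[v^k\text{ is free}].
\]
Note that $b_k<1$, because $m_k\le1-s_k$.

The cell $v^{k+1}$ is free exactly when $v^k$ is free and no member of $Q_k$ is selected. At most one member of $Q_k$ can be selected. By \eqref{eq:range}, given any outcome of the levels before $k$ in which $v^k$ is free, one is selected with probability at most $b_k$, with equality if $s_k\le s^*$. Hence $P_k\ge G_k$ for all $k$.

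If $s_v\le s^*$, then $1-b_k=(\alpha_0-s_{k+1})/(\alpha_0-s_k)$ for all $k<\ell$. So $P_\ell=(\alpha_0-s_v)/\alpha_0$, and $\Pr[e\in S]=P_\ell\,\rho(s_v)x_e=x_e/\alpha_0$.

Assume from now on that $s_v>s^*$, and write $\beta_v=\beta(s_v)\in(0,1]$. The first claim bounds the loss due to the large depth, and the second bounds the gain from boosting.

\begin{claim}\label{cl:loss}
$\rho^*G_\ell\ge(1-0.0765\,\beta_v)/\alpha_0$.
\end{claim}
\begin{proof}
Let $h$ be the first index with $s_h>s^*$. The same telescoping gives
\[
G_h=\frac{\alpha_0-s_h}{\alpha_0}=\frac{1-\rho^*(s_h-s^*)}{\alpha_0\rho^*}.
\]
For $k\ge h$, we have $b_k\le\int_{s_k}^{s_{k+1}}(1+\beta(s))\,ds$, since $\rho\le1$ and $\beta$ is nondecreasing. Therefore
\[
\alpha_0\rho^*G_\ell\ \ge\ 1-(s_h-s^*)-\sum_{k=h}^{\ell-1}b_k\ \ge\ 1-\int_{s^*}^{s_v}\big(1+\beta(s)\big)\,ds .
\]
The integral equals $0.051\,\beta_v(1+\beta_v/2)\le0.0765\,\beta_v$.
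\end{proof}

\begin{claim}\label{cl:gain}
For every $\xi\in A_e$, we have $\EX\big[\ind[v\text{ is free}]\,(\rho^*-\eta(\xi))\big]\ge0.083\,\rho^*G_\ell$.
\end{claim}
\begin{proof}
If $\bar\xi$ lies in no arc of the job, the expectation is $\rho^*P_\ell$ and we are done. Otherwise, let $u$ be the level-$\ell$ cell in the definition of $\eta(\xi)$. Let $c$ be the mass of the intervals that cover both $v$ and $u$. By Lemma~\ref{lem:antipode}, $c\le1/2$. Let $m_k'$ be the mass of the level-$k$ intervals that cover $u$ but not $v$, so that $\sum_{k<\ell}m'_k=s_u-c$. Define
\[
D_k=\Pr[v^k\text{ is free and }u^k\text{ is not}],\qquad \gamma_k=(1-\theta)\,\rho(s_{u^k})\,m'_k .
\]

Condition on an outcome of the levels before $k$ in which both $v^k$ and $u^k$ are free. Let $f$ be a level-$k$ interval that covers $u$ but not $v$. By Lemma~\ref{lem:race}(b) and \eqref{eq:range}, with probability at least $(1-\theta)\rho(s_{u^k})x_f$ we select $f$ and no member of $Q_k$. These events are disjoint for different $f$, since every such $f$ contains $u^{k+1}$. On the other hand, if $u^k$ is not free, then neither is $u^{k+1}$. Hence
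\[
D_{k+1}\ge(1-b_k)D_k+\gamma_k(P_k-D_k).
\]
Put $d_k=D_k/G_k$. Since $P_k-D_k\ge(G_k-D_k)^+$, we obtain $d_{k+1}\ge d_k+(1-d_k)^+\gamma_k/(1-b_k)$. Consequently $(1-d_{k+1})^+\le(1-d_k)^+\exp(-\gamma_k/(1-b_k))$. As $d_0=0$, it follows that
\begin{equation}\label{eq:D}
D_\ell\ge G_\ell\big(1-\exp(-\Gamma)\big),\qquad\text{where }\ \Gamma=\sum_{k<\ell}\frac{\gamma_k}{1-b_k}.
\end{equation}

We next show that $\rho(s_{u^k})/(1-b_k)\ge\rho(c)$ whenever $m'_k>0$. In that case $v^{k+1}\ne u^{k+1}$. An interval of level $i$ can cover both $v$ and $u$ only if $v^i=u^i$, so every such interval has level at most $k$. If $v^k\ne u^k$, they all have level less than $k$. Then $c\le s_{u^k}$, and the inequality follows. If $v^k=u^k$, then $s_{u^k}=s_k$ and $c\le s_{k+1}$. Since $1/\rho$ is $1$-Lipschitz,
\[
\frac{1-b_k}{\rho(s_k)}\le\frac1{\rho(s_k)}-m_k\le\frac1{\rho(s_{k+1})}\le\frac1{\rho(c)},
\]
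as required.

Let $\lambda=(1-\theta)/(\alpha_0-1/2)=0.28/1.45$. The fraction $(s_u-c)/(\alpha_0-c)$ is decreasing in $c$, so
\[
\Gamma\ge(1-\theta)\,\frac{s_u-c}{\alpha_0-c}\ge\lambda\,(s_u-1/2).
\]
By \eqref{eq:D}, the expectation in the claim equals
\[
\big(\rho^*-\rho(s_u)\big)P_\ell+\rho(s_u)D_\ell\ \ge\ G_\ell\Big(\rho^*-\rho(s_u)\exp\big(-\lambda(s_u-1/2)\big)\Big).
\]
The function $\rho(s)\exp(-\lambda(s-1/2))$ increases on $[0,s^*]$, where its logarithmic derivative is $\rho(s)-\lambda>0$, and it decreases on $[s^*,1]$. Its maximum is $\rho^*\exp(-0.449\lambda)<\rho^*\exp(-0.0867)<0.917\,\rho^*$. The claim follows.
\end{proof}

Averaging \eqref{eq:cond} over the earlier levels and applying both claims, we get
\[
\Pr[e\in S]\ \ge\ \rho^*G_\ell\,(1+0.083\,\beta_v)\,x_e\ \ge\ (1-0.0765\,\beta_v)(1+0.083\,\beta_v)\,\frac{x_e}{\alpha_0}.
\]
The product of the two parentheses is $1+0.0065\,\beta_v-0.0063495\,\beta_v^2\ge1$.
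\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jisp}]
The intervals selected at one level form a schedule, and each job has a single level. So the output is a schedule. By Lemma~\ref{lem:marginal} and \eqref{eq:cutloss}, $\EX[w(S)]\ge(1-\eps)\LP/\alpha_0$, where the expectation now includes $\sigma$.

It remains to bound the discarded weight. Suppose that a selected interval $e\in E_v$ intersects a selected interval $f$ of a smaller level $k$. Since $v$ is free, $f$ meets $v^{k+1}$ without containing it. For a given $f$, there are at most two level-$(k+1)$ cells with this property. By \eqref{eq:cellweight} and \eqref{eq:level}, the intervals inside these cells have total LP value at most $2L_{k+1}\le2\eps w_f$. By \eqref{eq:range}, $\Pr[e,f\in S]\le4x_ex_f$. So the expected discarded weight is at most $\sum_f8\eps\,w_fx_f\le8\eps\,\LP$.

The output therefore has expected weight at least $((1-\eps)/\alpha_0-8\eps)\LP$. Together with the loss from forming levels, this gives the ratio $1.95+O(\eps)$.
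\end{proof}

\section{Two Hardness Results}\label{sec:hard}

Both results use the following gap version of three-dimensional matching.

\begin{theorem}[Petrank \cite{Petrank}]\label{thm:3dm}
There are constants $\gamma>0$ and $\Delta$ for which the following problem is NP-hard. The input consists of disjoint sets $X,Y,Z$ of size $q$ and of $m$ triples from $X\times Y\times Z$, with each element in at most $\Delta$ triples. The task is to distinguish the case in which there are $q$ disjoint triples (YES) from the case in which there are at most $(1-\gamma)q$ (NO).
\end{theorem}

Thus $m\le\Delta q$. Let $d_x$ be the number of triples that contain $x\in X$. We may assume that $d_x\ge1$ and that $q$ is large.

\subsection{The Exact Price of Commitment}

Let $\alpha^*$ be the infimum of the ratios achievable for Weighted Block Matching in randomized polynomial time. By Theorem~\ref{thm:jisp}, $\alpha^*\le1.95$.

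\begin{theorem}\label{thm:committed}
The infimum of the ratios achievable for Pandora's Box Over Time by efficient committed strategies is $1+\alpha^*$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it is strictly larger than $2$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:reduction} gives the upper bound. For the lower bound, we place a scheduling instance inside the classical tight example for the prophet inequality (compare \cite{Qin}). Suppose that there is an efficient committed $r$-approximation, where without loss of generality $r\ge2$. Fix $\eps\in(0,1/4)$.

Take an instance of Weighted Block Matching with weights $w_{it}\ge0$ and optimum $W>0$, shifted in time so that it starts in round $2$. Let $N=\sum_{i,t}w_{it}/\eps$. Let $V_{it}$ be a \emph{prize} of value $N$ with probability $w_{it}/N$, and $0$ otherwise. Add a box with processing time $0$ whose reward is $\tau$ in round $1$ and $0$ later, where
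\begin{equation}\label{eq:tau}
(1-4\eps)W\le(r-1)\tau\le(1-3\eps)W .
\end{equation}
There are no costs and no discounting. Extend the horizon as needed, with all unspecified rewards equal to $0$.

Inspecting the extra box and then an optimal schedule finds a prize with probability at least $(1-\eps)W/N$. Since $\tau\le\eps N$, we get $\OPT\ge\tau+(1-2\eps)W\ge r\tau+\eps W$.

Now fix the coins of the committed strategy. Let $M$ be the schedule of original intervals that it inspects when no prize appears. If the extra box is the only one it inspects, it earns at most $\tau$. Otherwise it is never credited with $\tau$, and it sees a prize with probability at most $w(M)/N$. Averaging over the coins,
\[
\EX\big[\max\{\tau,w(M)\}\big]\ge\OPT/r\ge\tau+\eps W/r .
\]
As $w(M)\le W$, we have $w(M)>\tau$ with probability at least $\eps/r$. We can sample $M$ by simulation. We can also meet \eqref{eq:tau} by trying a geometric grid of values of $\tau$, since $W$ is within a factor $n$ of the largest weight. Repetition then gives, with high probability, a schedule of weight at least $(1-4\eps)W/(r-1)$. Letting $\eps\to0$ shows that $\alpha^*\le r-1$.

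It remains to show that $\alpha^*>1$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For completeness we give a short reduction, using a gadget from \cite{LST}. Reserve two consecutive rounds for each triple. Each $y\in Y$ is a job of length $1$, with weight $1$ in the first round of every triple that contains it. Each $z\in Z$ is a similar job for the second rounds. Each $x\in X$ gives $d_x-1$ jobs of length $2$, with weight $2$ on the two rounds of every triple that contains $x$. All other weights are $0$. After dropping intervals of weight $0$, the weight of a schedule is the number of rounds it occupies.

In the YES case, the optimum is $2m$. Conversely, consider a schedule of weight $2m-d$. For all but at most $d$ elements $x$, every triple containing $x$ is fully occupied. For each such $x$, one of these triples must be occupied by its $y$ and its $z$. This gives $q-d$ disjoint triples. So in the NO case the optimum is at most $2m-\gamma q\le(1-\frac{\gamma}{2\Delta})\,2m$.
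\end{proof}

Without the extra box, the same simulation applies to every efficient strategy. The best ratio of unrestricted efficient strategies therefore lies in $[\alpha^*,1+\alpha^*]$.

\subsection{No PTAS With Instant Inspection}

With zero processing times the scheduling problem is easy, but adaptivity is a second source of hardness.

\begin{theorem}\label{thm:apx}
There is a constant $\delta>0$ such that approximating $\OPT$ within a factor $1+\delta$ is NP-hard, even if all processing times and all costs are zero. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient strategy is a $(1+\delta)$-approximation on these instances.
\end{theorem}
\begin{proof}
We reduce from Theorem~\ref{thm:3dm}. The rounds come in four groups, in this order: $d_x-1$ rounds for each $x\in X$, one \emph{offer round}, one round for each $y\in Y$, and one round for each $z\in Z$.

Each triple $(x,y,z)$ is a box. It has weight $3$ in the rounds of $x$, weight $1$ in the round of $y$, weight $2$ in the round of $z$, and weight $0$ otherwise. Weight $w$ means a prize of value $N=m^3$ with probability $w/N$, and reward $0$ otherwise. Prizes do not decay. One more box, the \emph{offer}, has reward $2q$ or $0$ with equal probability in the offer round, and reward $0$ in all other rounds. It keeps its value for $q$ rounds, that is, through the last $Y$-round, and is worthless afterwards. Let $U=3(m-q)+5q/2$.

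In the YES case, inspect the $m-q$ triples outside a perfect matching in the $X$-rounds, and then inspect the offer. If it is positive, inspect the matching in the $Y$-rounds and halt. Otherwise, inspect the matching in the $Z$-rounds. The expected utility is at least
\[
3(m-q)+\tfrac12(2q+q)+\tfrac12\cdot2q-O(m^2/N)=U-o(1).
\]

In the NO case, fix a deterministic strategy. For each of the two values of the offer, consider the run in which no prize appears. Given that value, the expected utility is at most the total weight inspected in this run, plus the value of the offer if this run collects it.

The two runs agree during the $X$-rounds. Let $R$ be the set of triples that are not inspected there with positive weight. Each $x$ has only $d_x-1$ rounds, so $R$ has a subset $R'$ with exactly one triple for each $x$. Write $|R|=q+d$. Let $q_Y$ and $q_Z$ be the numbers of elements of $Y$ and of $Z$ that occur in $R'$. Deleting at most $(q-q_Y)+(q-q_Z)$ triples from $R'$ leaves disjoint triples. Hence $q_Y+q_Z\le(2-\gamma)q$.

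In both runs, the $X$-rounds contribute $3(m-q-d)$. In the run with a positive offer, the $Y$-rounds contribute at most $q_Y+d$. That run cannot both collect the offer and use a $Z$-round, so these two sources contribute at most $2q$ together. In the other run, the $Y$- and $Z$-rounds yield at most $q+q_Z$ from $R'$ and at most $2d$ from $R\setminus R'$. Therefore
\[
\OPT\le3(m-q-d)+\tfrac12(2q+q_Y+d)+\tfrac12(q+q_Z+2d)\le U-\gamma q/2 .
\]
Since $U\le3\Delta q$, this proves the first statement. All rewards are polynomially bounded, so the expected utility of an efficient strategy can be estimated by simulation. The second statement follows.
\end{proof}

These instances also belong to the Pandora's Box With Time Slots problem as defined in \cite{ABE}, so that special case has no PTAS either.

\section{Conclusions}

We have lowered the approximation ratio for Pandora's Box Over Time from $21.3$ to $2.95+\eps$ and ruled out a PTAS. For committed strategies, the remaining question is purely one of scheduling: their best ratio improves if and only if the ratio for Weighted Block Matching does. We have not optimized the constant $1.95$. It would be interesting to match the ratio $1.582$ known without weights, and to avoid the very large exponent in our running time.

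The main open problem is whether some efficient strategy achieves the ratio $2$ in the general model. By Theorem~\ref{thm:committed}, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, such a strategy must be prepared to keep a reward in reserve while it continues to inspect.

\begin{thebibliography}{99}\small

\bibitem{ABE} G.~Amanatidis, B.~Berger, T.~Ezra, M.~Feldman, F.~Fusco, R.~Reiffenh\"auser, and A.~Tsikiridis. Pandora's box problem with time constraints. \emph{Artificial Intelligence}, 349:104426, 2025. arXiv:2407.15261.

\bibitem{AGTW} A.~Armbruster, F.~Grandoni, A.~Tinguely, and A.~Wiese. Improved approximation algorithms for non-preemptive throughput maximization. In \emph{STOC}, 2026. arXiv:2603.29451.

\bibitem{BBFNS} A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor, and B.~Schieber. A unified approach to approximating resource allocation and scheduling. \emph{Journal of the ACM}, 48(5), 2001.

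\bibitem{BGNS} A.~Bar-Noy, S.~Guha, J.~Naor, and B.~Schieber. Approximating the throughput of multiple machines in real-time scheduling. \emph{SIAM Journal on Computing}, 31(2), 2001.

\bibitem{BNO} I.~Beniaminy, Z.~Nutov, and M.~Ovadia. Approximating interval scheduling problems with bounded profits. In \emph{ESA}, 2007.

\bibitem{BEFF} B.~Berger, T.~Ezra, M.~Feldman, and F.~Fusco. Pandora's problem with deadlines. In \emph{AAAI}, 2024.

\bibitem{BD} P.~Berman and B.~DasGupta. Multi-phase algorithms for throughput maximization for real-time scheduling. \emph{Journal of Combinatorial Optimization}, 4(3), 2000.

\bibitem{CKK} M.~Cherniavskii, M.~Koshelev, A.~Kupavskii, S.~Moiseev, F.~Ozhegov, and A.~Shekhovtsov. A $(12/11+\eps)$-approximation for nonpreemptive throughput maximization. arXiv:2611.24201, 2026.

\bibitem{COR} J.~Chuzhoy, R.~Ostrovsky, and Y.~Rabani. Approximation algorithms for the job interval selection problem and related scheduling problems. \emph{Mathematics of Operations Research}, 31(4), 2006.

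\bibitem{FV} U.~Feige and J.~Vondr\'ak. Approximation algorithms for allocation problems: Improving the factor of $1-1/e$. In \emph{FOCS}, 2006.

\bibitem{ILM} S.~Im, S.~Li, and B.~Moseley. Breaking $1-1/e$ barrier for nonpreemptive throughput maximization. \emph{SIAM Journal on Discrete Mathematics}, 34(3), 2020.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46, 1990.

\bibitem{NK} Nanda Kishore B. Pandora's box with disappearing boxes: An unconditional half and its limits. arXiv:2612.07197, 2026.

\bibitem{PPSW} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In \emph{EC}, 2021.

\bibitem{Petrank} E.~Petrank. The hardness of approximation: Gap location. \emph{Computational Complexity}, 4, 1994.

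\bibitem{Qin} S.~Qin, C.~Zhang, Y.~Zhang, and Z.~Zhu. A $1/2$-approximation for Pandora's problem with deadlines. arXiv:2610.13775, 2026.

\bibitem{SC} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4), 1984.

\bibitem{Singla} S.~Singla. The price of information in combinatorial optimization. In \emph{SODA}, 2018.

\bibitem{SW} J.~P. Sousa and L.~A. Wolsey. A time indexed formulation of non-preemptive single machine scheduling problems. \emph{Mathematical Programming}, 54, 1992.

\bibitem{Spieksma} F.~C.~R. Spieksma. On the approximability of an interval scheduling problem. \emph{Journal of Scheduling}, 2(5), 1999.

\bibitem{TX} W.~Tong and Y.~Xu. Coordinating boundaries: Improved approximation algorithms for unweighted non-preemptive throughput maximization. arXiv:2610.34656, 2026.

\bibitem{Weitzman} M.~L. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3), 1979.

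\end{thebibliography}
\end{document}
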